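\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Optimal comparison of spectral gaps of Markov maps}
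\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1<p<\infty$, the spectral gap of a Markov map on a noncommutative $L_p$ space is shown to lie between $1-\eta_p$ and $1+\eta_p$ times its spectral gap on $L_2$, for an explicit $\eta_p<1$. No factorizability is assumed. Both constants are optimal for every $p$, already on classical probability spaces with three points.
\end{abstract}

\maketitle

\addtolength{\parskip}{+1ex}

\section*{Introduction}

Let $T$ be a Markov map on a noncommutative probability space $(\M,\tau)$, and let $\E$ be the conditional expectation onto its fixed points. Write $c_p$ for the norm of $T$ on the kernel of $\E$ in $L_p(\M)$, and call $\gamma_p=1-c_p$ the $L_p$-spectral gap of $T$. Usually $\gamma_2$ is the only one of these numbers that can be computed, so one wants to know what it says about the others. Interpolation loses a factor $2^{|1-2/p|}$, because $\Id-\E$ is not a contraction, and gives nothing when $c_2$ is close to $1$. Conde-Alonso, Parcet and Ricard \cite{CPR} proved nevertheless that $\gamma_2>0$ implies $\gamma_p>0$ for $1<p<\infty$, and they obtained the converse for factorizable maps. Here we remove that hypothesis and find the best constants in both directions. Let $p'=p/(p-1)$, $p^*=\max\{p,p'\}$ and
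$$
\eta_p=\max_{u\geq 0}\Big|\frac1p\tanh\frac up-\frac1{p'}\tanh\frac u{p'}\Big|.
$$

\begin{ltheorem}\label{theoremA}
For every Markov map $T$ and every $1<p<\infty$,
$$
(1-\eta_p)\,\gamma_2\leq\gamma_p\leq(1+\eta_p)\,\gamma_2 .
$$
For each $p$, neither constant can be improved, even for products of two conditional expectations on a probability space with three points.
\end{ltheorem}

We have $1/p^*<1-\eta_p\leq 2/p^*$, so that in particular $\gamma_2/p^*\leq\gamma_p\leq2\gamma_2$. As an example, $\eta_4=\eta_{4/3}=1/\sqrt3$. The inequalities use neither positivity nor the finiteness of the trace: they hold for any map which is contractive on $L_1$ and on $L_\infty$.

Let us compare with the estimates known to us. As $c_2\to1$, the lower bound for $\gamma_p/\gamma_2$ in \cite{CPR} is of order $p-1$ for $p<2$, and of order $p^{-1}(\log2/2p)^p$ for $p>2$. An interpolation argument in the paper of Heilman, Mossel and Oleszkiewicz \cite[Proposition 4.1]{HMO}, credited there to Nazarov, gives the order $2^{-p^*}/p^*$. It remains valid for von Neumann algebras, as noted in \cite{CPR}. Thus the available constants were exponentially small for large $p$. The order $1/p^*$ is obtained in \cite{HMO} for symmetric semigroups on classical spaces, by an argument on the generator. In the other direction, \cite{CPR} gives $\gamma_2\geq(C\gamma_p/p)^N$ with $N=8\max\{p/2,2/p\}$ for factorizable maps, and not all Markov maps are factorizable \cite{HM}. The recent papers \cite{Ar,GJXZ,JW} deal with a neighbouring question, that of deducing $L_p$-Poincar\'e inequalities from the spectral gap of a semigroup.

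The constants in Theorem \ref{theoremA} are approached as $c_2\to1$. Our second result gives better information when $c_2$ is small.

\begin{ltheorem}\label{theoremB}
Let $T$ be a Markov map, $1<p<\infty$ and $\beta=c_2^{2/p^*}$.
\begin{itemize}
\item[(1)] We have $c_p\leq 2\beta/(1+\beta)$, and consequently $c_2^{2-1/p^*}\leq c_p\leq c_2^{1/p^*}$.
\item[(2)] If $p\geq2$, then $c_p^p\leq 2c_2^2/(1+c_2^2)$.
\end{itemize}
The first estimate is the best bound for $c_p$ in terms of $\beta$ alone, and the second is the best bound for $c_p^p$ in terms of $c_2$ alone.
\end{ltheorem}

When $p$ and $c_2$ are both fixed, the supremum of $c_p$ lies between $\beta$ and $2\beta/(1+\beta)$. We have not determined its exact value, see Remark \ref{open}.

The proofs of Theorems \ref{theoremA} and \ref{theoremB}(1) reduce trace inequalities to inequalities in two real variables. Reductions of this kind were used to find analyticity angles of semigroups, by Kriegler \cite{K} in the noncommutative case and in \cite{H,HKV}. From \cite{HMO} we take the idea of testing the $L_2$-spectral gap on the image of a centered element under the Mazur map, after bounding the expectation of that image. The main point is that two such scalar inequalities, one for $T$ and one for $\E$, are extremal at the same place, so that nothing is lost in combining them. The inequalities of Theorem \ref{theoremA} are proved in Sections \ref{sec2} and \ref{sec3}, and those of Theorem \ref{theoremB} in Section \ref{sec4}. All claims of optimality are proved in Section \ref{sec5}.

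\section{Absolute contractions and noncommutative $L_p$ spaces}

Throughout, $\M$ is a von Neumann algebra with a normal faithful tracial state $\tau$, and $L_p(\M)$ is its completion for $\|x\|_p=\tau(|x|^p)^{1/p}$. We use H\"older's inequality, the duality between $L_p(\M)$ and $L_{p'}(\M)$, and the Riesz--Thorin theorem for these spaces, for which we refer to \cite{PX}. It is convenient to work with the real pairing
$$
\la x,y\ra=\mathrm{Re}\,\tau(y^*x).
$$

\begin{defi}
A linear map $T:\M\to\M$ is Markov if it is unital, completely positive and trace preserving. It is an absolute contraction if it is contractive for both $\|\cdot\|_1$ and $\|\cdot\|_\infty$.
\end{defi}

Markov maps are absolute contractions. An absolute contraction $T$ extends to a contraction on each $L_p(\M)$, and its adjoint $T^*$ on $L_2(\M)$ is again an absolute contraction. Being Hilbert space contractions, $T$ and $T^*$ have the same fixed vectors in $L_2(\M)$. Let $\E$ be the orthogonal projection onto them, and $\E^\perp=\Id-\E$. By von Neumann's ergodic theorem $\E$ is the strong limit of the Ces\`aro means of $T$. Hence $\E$ is an absolute contraction too, and
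$$
\E=T\E=\E T=T^*\E=\E T^*.
$$
If $T$ is Markov, its fixed points in $\M$ form a von Neumann subalgebra $\N$, and $\E$ is the trace preserving conditional expectation onto $\N$, see \cite[Section 1]{CPR}.

\begin{defi}
For an absolute contraction $T$, let $L_p^0(\M)$ be the kernel of $\E$ in $L_p(\M)$, and put
$$
c_p=c_p(T)=\big\|T:L_p^0(\M)\to L_p^0(\M)\big\|,\qquad\gamma_p=\gamma_p(T)=1-c_p .
$$
\end{defi}

Note that $c_2(T)=\|T-\E\|_{2\to2}=c_2(T^*)$, and that
\begin{equation}\label{gap}
\la(T-\E)a,b\ra\leq c_2\,\|\E^\perp a\|_2\,\|\E^\perp b\|_2\qquad\text{for }a,b\in L_2(\M).
\end{equation}

Let $x=u|x|$ be the polar decomposition of $x\in L_p(\M)$. For a Borel function $f:[0,\infty)\to\bR$ with $f(0)=0$ we write $f[x]=uf(|x|)$, and for $r>0$ we write $x^{[r]}=u|x|^r$. Thus $x\mapsto x^{[p/q]}$ is the Mazur map from $L_p(\M)$ to $L_q(\M)$, and $\la x,x^{[p-1]}\ra=\|x\|_p^p$. We call $x\in\M$ simple if $|x|$ has finite spectrum. Given $x\in L_p(\M)$, choose nonnegative Borel functions $h_n$ with finitely many values such that $h_n(s)\uparrow s$. Then the elements $x_n=h_n[x]$ are simple, and by dominated convergence
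\begin{equation}\label{approx}
x_n^{[r]}\to x^{[r]}\quad\text{in }L_{p/r}(\M)\qquad\text{for all }0<r\leq p.
\end{equation}
The reduction to scalars takes the following form.

\begin{lemma}\label{transfer}
Let $S$ be an absolute contraction and let $x,y$ be simple. There is a finitely supported real measure $\mu$ on $(0,\infty)^2$ such that
$$
\la Sf[x],g[y]\ra=\int f(s)g(t)\,d\mu(s,t)
$$
for all $f,g$ as above, and such that $\int s^p\,d|\mu|\leq\|x\|_p^p$ and $\int t^p\,d|\mu|\leq\|y\|_p^p$ for $1\leq p<\infty$.
\end{lemma}

\begin{proof}
Let $s_i$ be the nonzero eigenvalues of $|x|$, with spectral projections $e_i$, and put $u_i=ue_i$. Then $f[x]=\sum_if(s_i)u_i$ and $\|x\|_p^p=\sum_is_i^p\|u_i\|_1$, while $\|\sum_i\pm u_i\|_\infty\leq1$ for all choices of signs. Write $y=\sum_jt_jv_j$ in the same way, and give the point $(s_i,t_j)$ the mass $\mu_{ij}=\la Su_i,v_j\ra$. The identity is clear. For fixed $i$ and suitable signs,
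$$
\sum_j|\mu_{ij}|=\Big\la Su_i,\sum_j\pm v_j\Big\ra\leq\|Su_i\|_1\leq\|u_i\|_1 .
$$
Likewise $\sum_i|\mu_{ij}|=\la S(\sum_i\pm u_i),v_j\ra\leq\|v_j\|_1$. The two moment bounds follow.
\end{proof}

\section{From $L_2$-spectral gaps to $L_p$-spectral gaps}\label{sec2}

The left inequality in Theorem \ref{theoremA} is a particular case of the following statement.

\begin{thm}\label{forward}
If $T$ is an absolute contraction and $1<p<\infty$, then
$$
c_p\leq c_2+\eta_p(1-c_2).
$$
\end{thm}

We need two lemmas. The first one contains all the calculus.

\begin{lemma}\label{scalar}
Let $1<p<\infty$, $p\neq2$. There are constants $0<\lambda<2/p^*$ and $0<\sigma<1$ with $\lambda\sigma=1-\eta_p$ such that, for all $s,t>0$,
\begin{align}
\big|st^{p-1}-\lambda(st)^{p/2}\big|&\leq\Big(\frac1p-\frac\lambda2\Big)s^p+\Big(\frac1{p'}-\frac\lambda2\Big)t^p,\label{s1}\\
\Big|(st)^{p/2}-\frac\sigma2\big(st^{p-1}+s^{p-1}t\big)\Big|&\leq\frac{1-\sigma}2\,(s^p+t^p).\label{s2}
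\end{align}
Moreover, $1/p^*<1-\eta_p<2/p^*$.
\end{lemma}

\begin{proof}
Put $a=1/p^*$, $b=1-a$ and $\kappa=b-a\in(0,1)$. Consider the functions on $\bR$
$$
F(u)=\frac{\cosh u-\kappa\sinh u+e^{-\kappa u}}{\cosh u+1},\qquad G(u)=\frac{\cosh u+\cosh\kappa u}{\cosh u+1},
$$
$$
H(u)=b\tanh bu-a\tanh au=\frac{\kappa\sinh u+\sinh\kappa u}{\cosh u+\cosh\kappa u}.
$$
They satisfy $F=(1-H)G$. The function $H$ is odd and $0\leq H(u)<b$ for $u\geq0$. Hence $F>0$ and $\eta_p=\sup_{\bR}H$. Differentiation gives
$$
F'(u)=\frac{1+e^{-\kappa u}}{\cosh u+1}\,D(u),\qquad G'(u)=-\frac{\sinh\kappa u}{\cosh u+1}\,D(u),
$$
with the same factor
$$
D(u)=\tanh\frac u2\,\tanh\frac{\kappa u}2-\kappa .
$$
This factor is even, and it increases strictly from $-\kappa$ to $1-\kappa$ on $[0,\infty)$. Let $u_0$ be its positive zero. The even function $G$ attains its maximum at $u_0$, and $G(u_0)>1$. The function $F$ increases on $(-\infty,-u_0]$ starting from the limit $1+\kappa$, decreases on $[-u_0,u_0]$, and increases on $[u_0,\infty)$ to the limit $1-\kappa$. So its minimum is also attained at $u_0$, and $F(u_0)<1-\kappa=2/p^*$. Define
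$$
\lambda=F(u_0),\qquad\sigma=1/G(u_0).
$$
Then $1-H=F/G\geq\lambda\sigma$, with equality at $u_0$. Therefore $\eta_p=H(u_0)=1-\lambda\sigma$, and the bounds on $1-\eta_p$ follow from $H(u_0)<b$ and $\lambda\sigma<2/p^*$.

By homogeneity, it suffices to prove \eqref{s1} and \eqref{s2} when $st=1$. Define $u$ by $s^p=e^u$ if $p>2$, and by $s^p=e^{-u}$ if $p<2$. In both cases the two inequalities become
$$
|e^{-\kappa u}-\lambda|\leq(1-\lambda)\cosh u-\kappa\sinh u,\qquad|1-\sigma\cosh\kappa u|\leq(1-\sigma)\cosh u .
$$
In the first one, the bound for $\lambda-e^{-\kappa u}$ says that $\lambda\leq F(u)$. The bound for $e^{-\kappa u}-\lambda$ comes from the convexity inequality $e^{-\kappa u}\leq\kappa e^{-u}+1-\kappa$, which gives
$$
\cosh u-\kappa\sinh u-e^{-\kappa u}\geq(1-\kappa)(\cosh u-1)\geq\lambda(\cosh u-1).
$$
In the second one, the bound for $\sigma\cosh\kappa u-1$ says that $\sigma G(u)\leq1$. Finally, $1-\sigma\cosh\kappa u\leq1-\sigma\leq(1-\sigma)\cosh u$.
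\end{proof}

\begin{lemma}\label{operator}
Let $T$ be an absolute contraction and let $p,\lambda,\sigma$ be as above. For all $x,y\in L_p(\M)$,
\begin{align}
\la Tx,y^{[p-1]}\ra&\leq\lambda\,\la Tx^{[p/2]},y^{[p/2]}\ra+\Big(\frac1p-\frac\lambda2\Big)\|x\|_p^p+\Big(\frac1{p'}-\frac\lambda2\Big)\|y\|_p^p,\label{o1}\\
\|\E x^{[p/2]}\|_2^2&\leq\sigma\,\la\E x,x^{[p-1]}\ra+(1-\sigma)\|x\|_p^p.\label{o2}
\end{align}
Here $Tx^{[r]}$ stands for $T(x^{[r]})$, and similarly for $\E$.
\end{lemma}

\begin{proof}
By \eqref{approx} we may take $x$ and $y$ simple. Let $\mu$ be the measure that Lemma \ref{transfer} associates with $(T,x,y)$. Then
$$
\la Tx,y^{[p-1]}\ra-\lambda\la Tx^{[p/2]},y^{[p/2]}\ra\leq\int\big|st^{p-1}-\lambda(st)^{p/2}\big|\,d|\mu| .
$$
Both coefficients on the right of \eqref{s1} are positive, since $\lambda<2/p^*$. So \eqref{o1} follows from \eqref{s1} and the moment bounds for $|\mu|$. In the same way, \eqref{s2} and the measure associated with $(\E,x,x)$ give
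$$
\la\E x^{[p/2]},x^{[p/2]}\ra-\frac\sigma2\Big(\la\E x,x^{[p-1]}\ra+\la\E x^{[p-1]},x\ra\Big)\leq(1-\sigma)\|x\|_p^p .
$$
This is \eqref{o2}, because $\E$ is a self-adjoint projection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forward}]
We may assume $p\neq2$. Let $x\in L_p^0(\M)$ with $\|x\|_p=1$ and $Tx\neq0$, and put $y=Tx/\|Tx\|_p$. Then $\xi=x^{[p/2]}$ and $\zeta=y^{[p/2]}$ are unit vectors of $L_2(\M)$. Since $\E x=\E y=0$, inequality \eqref{o2} shows that
$$
m:=\tfrac12\big(\|\E\xi\|_2^2+\|\E\zeta\|_2^2\big)\leq1-\sigma .
$$
By \eqref{gap} and the arithmetic-geometric mean inequality,
$$
\la T\xi,\zeta\ra\leq\|\E\xi\|_2\|\E\zeta\|_2+c_2\|\E^\perp\xi\|_2\|\E^\perp\zeta\|_2\leq m+c_2(1-m)\leq1-\sigma(1-c_2).
$$
Inserting this in \eqref{o1}, we obtain
$$
\|Tx\|_p=\la Tx,y^{[p-1]}\ra\leq\lambda\la T\xi,\zeta\ra+1-\lambda\leq1-\lambda\sigma(1-c_2).
$$
As $\lambda\sigma=1-\eta_p$, the proof is complete.
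\end{proof}

\begin{rk}
For a centered real random variable, with $\E$ the usual expectation, \eqref{o2} is a sharp inequality from \cite[Section 3]{HMO}. The number $\eta_p$ is also related to the asymmetry of the Bregman divergence $B$ of $|s|^p$, studied in \cite{Ki,NG}. Indeed, for $s,t$ of opposite signs the ratio $B(s,t)/B(t,s)$ is of the form $(1-H(u))/(1+H(u))$.
\end{rk}

\begin{rk}
Let $(T_t)_{t\geq0}$ be a semigroup of Markov maps, not necessarily symmetric. Suppose that the $T_t$ with $t>0$ have the same fixed points, and that $c_2(T_t)\leq e^{-\omega t}$. Applying Theorem \ref{forward} in $c_p(T_t)\leq c_p(T_{t/n})^n$ and letting $n\to\infty$, we get $c_p(T_t)\leq e^{-(1-\eta_p)\omega t}$.
\end{rk}

\section{From $L_p$-spectral gaps to $L_2$-spectral gaps}\label{sec3}

The next lemma turns upper bounds for $c_p$ into lower bounds. It rests on the familiar device of passing to $T^*T$, as in \cite{F}, and it already shows that factorizability is not needed.

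\begin{lemma}\label{sym}
If $T$ is an absolute contraction and $1<p<\infty$, then
$$
c_2(T)^2\leq c_p(T)\,c_p(T^*).
$$
\end{lemma}

\begin{proof}
The operator $R=T^*T\E^\perp$ is self-adjoint on $L_2(\M)$, with norm $c_2(T)^2$. Both $T$ and $T^*$ preserve $L_p^0(\M)$, and $R^n=(T^*T)^n\E^\perp$. Hence
$$
\|R^n\|_{p\to p}\leq2\big(c_p(T)c_p(T^*)\big)^n .
$$
The same bound holds on $L_{p'}(\M)$ by duality, and then on $L_2(\M)$ by interpolation. Since $\|R^n\|_{2\to2}=c_2(T)^{2n}$, it remains to take $n$-th roots and let $n\to\infty$.
\end{proof}

\begin{thm}\label{backward}
If $T$ is an absolute contraction and $1<p<\infty$, then
$$
c_p\geq c_2-\eta_p(1-c_2).
$$
\end{thm}

\begin{proof}
Let $p\neq2$ and $M=c_2+\eta_p(1-c_2)>0$. Theorem \ref{forward} applied to $T^*$ gives $c_p(T^*)\leq M$. By Lemma \ref{sym},
$$
c_p\geq c_2^2/M\geq2c_2-M=c_2-\eta_p(1-c_2). 
$$
This is the right inequality in Theorem \ref{theoremA}.
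\end{proof}

It follows that $L_p$-spectral gaps pass to tensor products, with no dependence on the number of factors. Some of the factors may be identity maps, for which $\gamma_p=1$.

\begin{cor}
For Markov maps $T_1,\dots,T_n$ and $1<p,q<\infty$,
$$
\gamma_q(T_1\otimes\dots\otimes T_n)\geq\frac{1-\eta_q}{1+\eta_p}\,\min_i\gamma_p(T_i).
$$
\end{cor}

\begin{proof}
Let $\rho=\max_ic_2(T_i)$. By Theorem \ref{backward} we have $(1+\eta_p)(1-\rho)\geq\min_i\gamma_p(T_i)$, so we may assume $\rho<1$. Split the $L_2$ space of each factor into the fixed vectors of $T_i$ and their orthogonal complement. This splits the Hilbert tensor product into $2^n$ orthogonal invariant subspaces. The product map is the identity on one of them and has norm at most $\rho$ on the others. Thus its constant $c_2$ is at most $\rho$, and Theorem \ref{forward} applies.
\end{proof}

\begin{rk}
If $\tau$ is only semifinite, define absolute contractions on $L_1(\M)\cap\M$, and require simple elements to have supports of finite trace. With these conventions the proofs of Theorems \ref{forward} and \ref{backward}, and of Theorem \ref{large1} below, are unchanged. They use no algebraic structure on the fixed points.
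\end{rk}

\section{Large spectral gaps}\label{sec4}

For Theorem \ref{theoremB} we replace the Mazur map by the truncations $f_r(s)=(s-r)_+$, as is usual in real interpolation. Given $p>2$, let
$$
dm(r)=(p-1)(p-2)\,r^{p-3}\,dr\qquad\text{on }(0,\infty).
$$
The restriction of $(1-r)\,dm(r)$ to $(0,1)$ is a probability measure with mean $\kappa=1-2/p$. Therefore the function
$$
\Omega(X)=\int_0^1(X-r)_+(1-r)\,dm(r),\qquad X\geq0,
$$
is convex and $1$-Lipschitz, and $(X-\kappa)_+\leq\Omega(X)\leq X$. Also $\Omega(1)=2/p$. A change of variables gives
\begin{equation}\label{kernel}
\int_0^\infty f_r(s)f_r(t)\,dm(r)=t^p\,\Omega(s/t),\qquad\int_0^\infty\|f_r[x]\|_2^2\,dm(r)=\frac2p\,\|x\|_p^p
\end{equation}
for $s,t>0$ and $x\in L_p(\M)$.

\begin{thm}\label{large1}
Let $T$ be an absolute contraction and $1<p<\infty$. Put $\beta=c_2^{2/p^*}$ and $\theta=(1-\beta)/(1+\beta)$. Then
$$
c_p\leq\|T-\theta\E\|_{p\to p}\leq\frac{2\beta}{1+\beta}.
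$$
\end{thm}

\begin{proof}
The first inequality is clear, and so is the second if $p=2$ or $c_2=0$. Replacing $T$ by $T^*$ if necessary, we may assume by duality that $p>2$ and $\beta^p=c_2^2>0$. It is enough to bound $\la(T-\theta\E)x,y^{[p-1]}\ra$ for simple $x,y$ with $\|x\|_p=\|y\|_p=1$. For every $r>0$, \eqref{gap} yields
$$
\la(T-\E)f_r[x/\beta],f_r[y]\ra+\la\E f_r[x],f_r[y]\ra\leq\frac12\Big(c_2^2\|\E^\perp f_r[x/\beta]\|_2^2+\|\E f_r[x]\|_2^2+\|f_r[y]\|_2^2\Big).
$$
We integrate this against $m$. Since $f_r[x/\beta]=\beta^{-1}f_{\beta r}[x]$ and $c_2^2=\beta^p$,
$$
c_2^2\int_0^\infty\|\E^\perp f_r[x/\beta]\|_2^2\,dm(r)=\int_0^\infty\|\E^\perp f_r[x]\|_2^2\,dm(r).
$$
So the right-hand side integrates to $2/p$, by \eqref{kernel}. To compute the left-hand side, let $\mu$ and $\nu$ be the measures associated with $(T,x,y)$ and $(\E,x,y)$ by Lemma \ref{transfer}. Write $X=s/t$ and $W(X)=\beta(\Omega(X/\beta)-\Omega(X))$. After multiplication by $\beta$, the integrated inequality reads
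$$
\int t^p\,\beta\,\Omega(X/\beta)\,d\mu-\int t^p\,W(X)\,d\nu\leq\frac{2\beta}p .
$$
On the other hand $\la(T-\theta\E)x,y^{[p-1]}\ra=\int t^pX\,d\mu-\theta\int t^pX\,d\nu$. Hence
\begin{equation}\label{three}
\la(T-\theta\E)x,y^{[p-1]}\ra\leq\frac{2\beta}p+\int t^p\big|X-\beta\Omega(X/\beta)\big|\,d|\mu|+\int t^p\big|W(X)-\theta X\big|\,d|\nu| .
\end{equation}
We have $0\leq X-\beta\Omega(X/\beta)\leq\beta\kappa$, so the first integral is at most $\beta\kappa$. Next, the Lipschitz property of $\Omega$ gives
$$
W(X)-\theta X\leq(1-\beta-\theta)X=\theta\beta X.
$$
By convexity $\Omega(X)\leq\beta\Omega(X/\beta)$. As $1-\beta\geq\theta$, we also get
$$
W(X)\geq\theta\beta\,\Omega(X/\beta)\geq\theta X-\theta\beta\kappa .
$$
Using Young's inequality and $\kappa\leq1/p'$, we conclude that
$$
|W(X)-\theta X|\leq\theta\beta\max\{X,\kappa\}\leq\theta\beta\Big(\frac{X^p}p+\frac1{p'}\Big).
$$
Thus the second integral in \eqref{three} is at most $\theta\beta$. The three terms add up to at most $\beta(1+\theta)=2\beta/(1+\beta)$.
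\end{proof}

Since $2\beta/(1+\beta)\leq\sqrt\beta$, we obtain $c_p\leq c_2^{1/p^*}$. The same bound holds for $T^*$, and Lemma \ref{sym} then gives $c_p\geq c_2^{2-1/p^*}$. This proves Theorem \ref{theoremB}(1). For the second part we use that $\E$ is a conditional expectation, in order to center a contraction without leaving the unit ball.

\begin{lemma}\label{center}
Let $\E$ be the trace preserving conditional expectation onto $\N\subset\M$, and let $b\in\M$ be a self-adjoint contraction. There is a contraction $b'\in\M$ with $\E b'=0$ and
$$
\|\E^\perp b-b'\|_2\leq\|\E b\|_2 .
$$
\end{lemma}

\begin{proof}
Put $e=\E b$, $d=b-e$ and $h=(1+|e|)^{-1/2}\in\N$. Since $\pm d\leq1+|e|$, the element $b'=hdh$ is a contraction, and $\E b'=h\E(d)h=0$. From $d-b'=(1-h)d+hd(1-h)$ we get $\|d-b'\|_2\leq2\|(1-h)d\|_2$. Now $\E(d^2)=\E(b^2)-e^2\leq1$, and $0\leq1-(1+s)^{-1/2}\leq s/2$ for $s\geq0$. Therefore
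$$
\|(1-h)d\|_2^2=\tau\big((1-h)^2\E(d^2)\big)\leq\tau\big((1-h)^2\big)\leq\tfrac14\|e\|_2^2 ,
$$
which gives the claim.
\end{proof}

\begin{thm}\label{large2}
If $T$ is a Markov map and $2\leq p<\infty$, then $c_p^p\leq2c_2^2/(1+c_2^2)$.
\end{thm}

\begin{proof}
Let $p>2$ and $x\in L_p^0(\M)$. The Markov map $\Id_{\mathbb M_2}\otimes T$ has the same constant $c_2$ as $T$. Replacing $x$ by $\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$, we may therefore assume $x=x^*$. Put $\theta=(1-c_2^2)/(1+c_2^2)$, so that
$$
c_2^2(1+\theta)=1-\theta=\frac{2c_2^2}{1+c_2^2}.
$$
By \eqref{kernel}, it suffices to show that $\|f_r[Tx]\|_2^2\leq(1-\theta)\|f_r[x]\|_2^2$ for all $r>0$. By homogeneity we take $r=1$.

First observe that, for $z\in L_2(\M)$ and any contraction $k\in\M$,
$$
\la z-k,f_1[z]\ra\geq\tau\big(|z|f_1(|z|)\big)-\tau\big(f_1(|z|)\big)=\|f_1[z]\|_2^2 .
$$
By the Cauchy--Schwarz inequality, this implies
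\begin{equation}\label{dist}
\|f_1[z]\|_2\leq\|z-k\|_2 .
\end{equation}
Write $x=a+b$ with $a=f_1[x]$. Then $b$ is a self-adjoint contraction and $\E b=-\E a$. Take $b'$ from Lemma \ref{center}, and consider the contraction $k=(1-\theta)b+\theta b'$. We have
$$
x-k=\big(\E^\perp a+\theta(\E^\perp b-b')\big)+(1-\theta)\E a .
$$
Let $A=\|\E^\perp a\|_2$ and $B=\|\E a\|_2$. The first summand lies in $L_2^0(\M)$ and has norm at most $A+\theta B$. The second is fixed by $T$. Since $Tk$ is a contraction, \eqref{dist} and orthogonality give
\begin{align*}
\|f_1[Tx]\|_2^2\leq\|T(x-k)\|_2^2&\leq c_2^2(A+\theta B)^2+(1-\theta)^2B^2\\
&\leq c_2^2(1+\theta)(A^2+\theta B^2)+(1-\theta)^2B^2=(1-\theta)(A^2+B^2).
\end{align*}
As $A^2+B^2=\|f_1[x]\|_2^2$, this is the required inequality.
\end{proof}

\section{An extremal illustration}\label{sec5}

Products $\E_\B\E_\A$ of two conditional expectations are the maps which motivated \cite{CPR}, through the interpolation problem of \cite{CMP}. The smallest examples of this form show that our estimates are optimal.

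Fix $0<w<v$. On $\{1,2,3\}$ consider the sets $B=\{1\}\subset A=\{1,2\}$, and the probability measure for which $A$ has mass $v/(1+v)$ and $B$ has mass $w/(1+w)$. Let $\A$ and $\B$ be the unital algebras generated by $1_A$ and by $1_B$.

\begin{prop}\label{example}
The fixed points of $T=\E_\B\E_\A$ are the constants, and for $1<p<\infty$
\begin{equation}\label{cp}
c_p(T)^p=\frac{w+w^p}{1+w}\cdot\frac{1+v}{v+v^p}.
\end{equation}
In particular, $c_2(T)^2=w/v$.
\end{prop}

\begin{proof}
The centered elements of $\A$ are the multiples of $x=1_A-v1_{A^c}$, and those of $\B$ are the multiples of $y=1_B-w1_{B^c}$. Since $\E_\B x$ is centered and equals $1$ on $B$, we have $\E_\B x=y$. The map $\E_\A$ is a contractive projection from the centered functions onto $\bC x$. Thus the norm of $T$ on the centered functions of $L_p$ is $\|y\|_p/\|x\|_p$, whose $p$-th power is the right-hand side of \eqref{cp}. For $p=2$ this equals $w/v<1$, so only the constants are fixed.
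\end{proof}

\begin{cor}\label{optimal}
For $0<\rho<1$, let $\Phi_p(\rho)$ and $\Psi_p(\rho)$ be the supremum and the infimum of $c_p(T)$ over all Markov maps with $c_2(T)=\rho$. Then:
\begin{itemize}
\item[(1)] $\displaystyle\lim_{\rho\to1}\frac{1-\Phi_p(\rho)}{1-\rho}=1-\eta_p$ and $\displaystyle\lim_{\rho\to1}\frac{1-\Psi_p(\rho)}{1-\rho}=1+\eta_p$.
\item[(2)] $\displaystyle\beta\leq\Phi_p(\rho)\leq\frac{2\beta}{1+\beta}$, where $\beta=\rho^{2/p^*}$.
\item[(3)] $\displaystyle\lim_{p\to1}\Phi_p(\beta^{p'/2})=\frac{2\beta}{1+\beta}$ for every $0<\beta<1$.
\item[(4)] $\displaystyle\lim_{p\to\infty}\Phi_p(\rho)^p=\frac{2\rho^2}{1+\rho^2}$ for every $0<\rho<1$.
\end{itemize}
The same holds if only the maps of Proposition \ref{example} are allowed.
\end{cor}

\begin{proof}
In each statement one inequality is given by Theorem \ref{forward}, \ref{backward}, \ref{large1} or \ref{large2}. For the other we use Proposition \ref{example} with $w=\rho^2v$. Put
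$$
\Lambda_p(r)=\frac1p\log\frac{\cosh((p-1)r)}{\cosh r}.
$$
If $v=e^{2r}$, then $(v+v^p)/(1+v)=\exp(pr+p\Lambda_p(r))$. So \eqref{cp} becomes
\begin{equation}\label{profile}
c_p=\rho\,\exp\big(\Lambda_p(r+\log\rho)-\Lambda_p(r)\big).
\end{equation}
For fixed $r$, the ratio $(1-c_p)/(1-\rho)$ tends to $1+\Lambda_p'(r)$ as $\rho\to1$. Now
$$
\Lambda_p'(r)=\frac1{p'}\tanh\frac{pr}{p'}-\frac1p\tanh\frac{pr}p
$$
is an odd function with range $[-\eta_p,\eta_p]$, and (1) follows. At one of the two ends of the real line, $\Lambda_p'$ tends to $-|1-2/p|$. There \eqref{profile} tends to $\rho^{1-|1-2/p|}=\beta$, which proves (2).

For (3), fix $w$ and take $\rho=\beta^{p'/2}$. As $p\to1$ we have $v\to\infty$ and $v^{p-1}=w^{p-1}\beta^{-p}\to1/\beta$. Hence
$$
c_p^p=\frac w{1+w}\cdot\frac{1+v}v\cdot\frac{1+w^{p-1}}{1+v^{p-1}}\longrightarrow\frac w{1+w}\cdot\frac{2\beta}{1+\beta},
$$
and we let $w\to\infty$. For (4), fix $v<1$. As $p\to\infty$, \eqref{cp} tends to $\rho^2(1+v)/(1+\rho^2v)$, and we let $v\to1$.
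\end{proof}

This completes the proofs of Theorems \ref{theoremA} and \ref{theoremB}.

\begin{rk}
For self-adjoint Markov maps the optimal inequalities are $(1-\eta_p)\gamma_2\leq\gamma_p\leq\gamma_2$. The upper bound is Lemma \ref{sym}, and it is an equality for the maps $x\mapsto\rho x+(1-\rho)\tau(x)1$. For the lower one, take $T$ as in Proposition \ref{example} and let $\Sigma$ be the flip of the two tensor factors. The Markov map $S=(T\otimes T^*)\Sigma$ is self-adjoint and has $L_2$ norm $c_2(T)$ on centered functions. It sends $1\otimes x$ to $Tx\otimes1$, so $c_p(S)\geq c_p(T)$.
\end{rk}

\begin{rk}\label{open}
Corollary \ref{optimal}(2) determines both $\Phi_p(\rho)$ and $1-\Phi_p(\rho)$ within a factor $2$, uniformly in $p$ and $\rho$. We do not know whether $\Phi_p(\rho)$ equals the supremum of \eqref{profile} over $r$ for each fixed $p$ and $\rho$, even on classical spaces. By Lemma \ref{sym} and the evenness of $\Lambda_p$, a positive answer would also give $\Psi_p(\rho)=\rho^2/\Phi_p(\rho)$.
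\end{rk}

\end{document}
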